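# A short proof of Fannjiang's compressive inverse scattering theorem, using coherence alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fannjiang proved that basis pursuit recovers a random sparse set of point scatterers from far-field data with random incident and sampling directions. His proof combines a coherence bound, a spectral norm bound, and Tropp's theorem on random subdictionaries. We prove the theorem, with its original constants, using neither the spectral norm bound nor Tropp's theorem. The new step is an elementary lower bound for the smallest eigenvalue of a random Gram submatrix. It also removes the spectral norm hypothesis from Tropp's recovery theorem for every dictionary, provided that the support contains at most a tenth of the columns. The only concentration result we quote is the scalar Hoeffding inequality.

## 1. Statements and previous work

### The model

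Let $r_1,\dots,r_m\in\mathbb R^2$ form a $\sqrt m\times\sqrt m$ square lattice of spacing $\ell$, with $m\ge4$. Write $d(\theta)=(\cos\theta,\sin\theta)$. Draw incident angles $\theta_1,\dots,\theta_p$ with density $f^{\rm i}$ and sampling angles $\tilde\theta_1,\dots,\tilde\theta_n$ with density $f^{\rm s}$ on $[-\pi,\pi]$, all independently. The Born sensing matrix at frequency $\omega$ has $N=np$ rows and entries
$$
\Phi_{(k,l),j}=\exp\big(i\omega\,(d(\theta_k)-d(\tilde\theta_l))\cdot r_j\big).
$$
Put
$$
\chi^{\rm i}=\max_{j\ne j'}\Big|\int e^{i\omega\, d(\theta)\cdot(r_j-r_{j'})}f^{\rm i}(\theta)\,d\theta\Big|,
$$
and define $\chi^{\rm s}$ in the same way. Any upper bounds for these numbers may be used in their place. The appendix proves their decay at high frequency.

A *random target of sparsity at most $s$* is a vector $X\in\mathbb C^m$, independent of the sensing matrix, with two properties:

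- Its support $S$ has at most $s$ elements and, given $|S|$, is uniformly distributed.
- Given $S$, the phases $\sigma_j=X_j/|X_j|$, $j\in S$, are independent and uniform on the unit circle.

The moduli are arbitrary. The definition covers indices drawn with or without replacement. We say that *basis pursuit recovers $X$* from a matrix $A$ if $X$ is the unique minimizer of $\|Z\|_1$ subject to $AZ=AX$.

Fix $\delta,\tau\in(0,1)$ and $K>0$ with
$$
m\le\frac{\delta}{8}\,e^{K^2/2},\tag{1}
$$
and set
$$
\mu_0=\min\Big\{1,\ \chi^{\rm i}+\frac{\sqrt2K}{\sqrt p}\Big\}\cdot\min\Big\{1,\ \chi^{\rm s}+\frac{\sqrt2K}{\sqrt n}\Big\}.
$$

The following is the main theorem of [F], numbered Theorem 3 there.

**Theorem 1.** *Let $n\ge2$ and $L=\ln(m/\tau)$. Let $D=n(n-1)p(p-1)$ if $p\ge2$, and $D=n(n-1)$ if $p=1$. If*
$$
1\le s\le\frac1{8L\mu_0^2},\tag{2}
$$
*then basis pursuit recovers a random target of sparsity at most $s$ from $\Phi$ with probability greater than*
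$$
\Big[\Big(1-\sqrt{\tfrac{N-1}{m}}\Big)^{D}-2\delta\Big]\cdot\Big[1-2\tau-e^{-L/(72\sqrt e)}\Big].\tag{3}
$$

As usual, the bound is asserted when it has content, meaning that $m>N-1$ and both square brackets are positive.

In [F], the parameter $\tau$ is also written $\varepsilon$, and the last term of (3) is written $s^{-q}$ with $q=L/(72\sqrt e\ln s)$. Our statement is slightly stronger in three ways. The unspecified constant $c_1$ in front of the square root equals $1$. The two factors of $\mu_0$ are truncated at $1$. The proviso $np\gg s$ is dropped.

### Previous proofs

The proof in [F] has four parts.

1. Hoeffding's inequality bounds the coherence of $\Phi$.
2. Gershgorin's theorem, Dirichlet kernels and an anti-concentration estimate give $\|\Phi\|^2\le2m$.
3. Tropp's theorem [T1, T2] shows that a random set of columns is well conditioned if both the coherence and the spectral norm are small.
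4. A dual certificate and the random phases give recovery.

Parts 3 and 4 are quoted from [T1], and part 3 is the difficult one. Tropp proves it by decoupling and the noncommutative Khintchine inequality.

The simplest later proof of such a conditioning theorem that I know is due to Chrétien and Darses [CD]. It uses Poissonization, a tail-decoupling inequality, and three applications of the matrix Chernoff inequality. The extensions by Ruetz and Schnass [RS] and by Schnass [S] also use decoupling followed by three concentration estimates. All these results have a spectral norm hypothesis, so none of them removes part 2.

The results of Candès and Plan [CP] and of Hügel, Rauhut and Strohmer [HRS] treat fixed targets in related models. They require $\mathbb E\,\Phi^*\Phi$ to be a multiple of the identity, which in general fails here.

### What is new

We delete part 2 and replace part 3 by a short direct argument, Lemma 5. Parts 1 and 4 are standard, and we prove them in full. The result applies to any matrix.

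**Theorem 2.** *Let $A$ be a complex matrix with unit columns $a_1,\dots,a_m$ satisfying $|a_i^*a_j|\le\mu$ for $i\ne j$. Let $1\le s\le m/10$, and let $L>0$ satisfy $8s\mu^2L\le1$. Then basis pursuit fails to recover a random target of sparsity at most $s$ with probability at most*
$$
10s\,e^{-13L/60}+18m\,e^{-17L/16}.\tag{4}
$$

To my knowledge, the absence of a hypothesis on $\|A\|$ is new. It also extends the range of the scattering theorem. We shall see that (3) has no content unless $m>N^5/(8K^4)$. That restriction disappears at the price of a factor $5$ in the sparsity.

**Corollary 3.** *Assume (1). If $s\le m/10$ and $s\le\big(40\mu_0^2\ln(m/\tau)\big)^{-1}$, then basis pursuit recovers a random target of sparsity at most $s$ from $\Phi$ with probability at least $(1-\delta)^2(1-2\tau)$.*

The idea is that recovery needs only a *lower* bound on the Gram matrix of the support. A Gram matrix with unit diagonal can exceed the identity by a large amount, but it can fall below the identity by at most $1$. We place the support in a random set ten times larger and keep only the part of that set's Gram matrix that falls below $3/4$. This deficit is positive semidefinite and automatically bounded, and coherence makes its diagonal small. Its restriction to the support is then controlled by a single sum of rank-one matrices, so no decoupling is needed.

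Two ingredients of that argument are borrowed. The trace-exponential method is due to Ahlswede and Winter [AW]. The fact that outlying eigenspaces of a matrix with small entries are spread over the coordinates is used for eigenvalue approximation in [BDDMR, SW].

## 2. The smallest eigenvalue of a random Gram submatrix

We write $\preceq$ for the positive semidefinite order. For an index set $S$, let $A_S$ be the corresponding column submatrix, and let $G_S=A_S^*A_S$.

The first lemma is a rank-one case of the Golden–Thompson inequality. This case follows from Jensen's inequality.

**Lemma 4.** *If $M\succeq0$ and $\|v\|_2^2\le3/2$, then*
$$
\operatorname{tr}e^{M+vv^*}\le\operatorname{tr}e^M+\tfrac73\,v^*e^Mv .
$$

*Proof.* Write $v=\sqrt r\,\xi$ with $\|\xi\|_2=1$, and expand $(M+r\xi\xi^*)^k$ into $2^k$ words. A word with $j\ge1$ factors $r\xi\xi^*$ has trace
$$
r^j\prod_{l=1}^j\xi^*M^{k_l}\xi,\qquad k_l\ge0,\quad k_1+\dots+k_j=k-j.
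$$
The numbers $\xi^*M^a\xi$ are the moments of a probability measure on $[0,\infty)$. Jensen's inequality gives $\xi^*M^a\xi\le(\xi^*M^b\xi)^{a/b}$ for $0<a\le b$. So the trace of the word is at most $r^j\,\xi^*M^{k-j}\xi$.

There are $\binom kj$ such words. Dividing by $k!$ and summing over $k$ and $j$ gives
$$
\operatorname{tr}e^{M+vv^*}\le\operatorname{tr}e^M+(e^r-1)\,\xi^*e^M\xi .
$$
Finally, $e^r-1\le\frac73r$ on $[0,\frac32]$, by convexity and $e^{3/2}<\frac92$. ∎

**Lemma 5.** *Under the hypotheses of Theorem 2, a uniformly random $s$-element set $S$ satisfies*
$$
\mathbb P\big(\lambda_{\min}(G_S)\le\tfrac38\big)\le10s\,e^{-13L/60}.
$$

*Proof.* Generate $S$ in two stages. First choose a uniformly random set $T$ of $10s$ indices. Then draw $i_1,\dots,i_s$ from $T$ without replacement, and put $S=\{i_1,\dots,i_s\}$. We prove the bound for each fixed $T$.

Let $\beta=6L/5$, and define by the spectral theorem
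$$
Q=\beta\,\big(\tfrac34I-G_T\big)_+ ,\qquad\text{where } x_+=\max(x,0).
$$
Since $(1-x)^2-(\frac34-x)=(x-\frac12)^2$, every $x\ge0$ satisfies
$$
\tfrac34-x\ \le\ (\tfrac34-x)_+\ \le\ \min\{\tfrac34,\ (1-x)^2\}.
$$
Applying this to the eigenvalues of $G_T\succeq0$ gives
$$
G_T\succeq\tfrac34I-Q/\beta,\qquad 0\preceq Q\preceq\tfrac34\beta I,\tag{5}
$$
as well as $Q\preceq\beta(I-G_T)^2$. The last inequality implies
$$
Q_{ii}\le\beta\sum_{j\in T\setminus\{i\}}|a_i^*a_j|^2\le10\beta s\mu^2\le\tfrac32 .
$$

Let $v_i$, $i\in T$, be the columns of $Q^{1/2}$. Then $\|v_i\|_2^2=Q_{ii}\le\frac32$ and $\sum_{i\in T}v_iv_i^*=Q$. Put
$$
M_k=\sum_{l=1}^kv_{i_l}v_{i_l}^*.
$$
Given the earlier draws, $i_k$ is uniform on a subset of $T$ with at least $9s$ elements. Therefore
$$
\mathbb E\big[v_{i_k}v_{i_k}^*\mid i_1,\dots,i_{k-1}\big]\preceq\frac{Q}{9s}\preceq\frac{\beta}{12s}I .
$$
Lemma 4 now gives $\mathbb E\operatorname{tr}e^{M_k}\le\big(1+\frac{7\beta}{36s}\big)\,\mathbb E\operatorname{tr}e^{M_{k-1}}$. Since $\operatorname{tr}e^{M_0}=10s$,
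$$
\mathbb E\operatorname{tr}e^{M_s}\le10s\,e^{7\beta/36}.
$$

The principal submatrix of $Q$ on $S$ is the Gram matrix of $(v_i)_{i\in S}$, so its norm equals $\|M_s\|$. Restricting the first inequality in (5) to $S$ yields
$$
\lambda_{\min}(G_S)\ge\tfrac34-\|M_s\|/\beta .
$$
Hence $\lambda_{\min}(G_S)\le\frac38$ forces $\operatorname{tr}e^{M_s}\ge e^{3\beta/8}$. By Markov's inequality, this has probability at most
$$
10s\,e^{7\beta/36-3\beta/8}=10s\,e^{-13L/60}.\qquad∎
$$

## 3. Proof of Theorem 2

We use the standard dual certificate [Fu, T1] and the standard moment bound for sums with random phases [FR, Chapter 8].

Condition on $|S|$. The case $|S|=0$ is trivial. Decreasing $s$ preserves the hypotheses and decreases (4), so we may assume $|S|=s$. By Lemma 5, it suffices to fix $S$ with $\lambda_{\min}(G_S)>\frac38$ and bound the failure probability over the phases by $18m\,e^{-17L/16}$.

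Define
$$
w=A^*A_SG_S^{-1}\sigma\in\mathbb C^m ,
$$
so that $w_j=\sigma_j$ for $j\in S$.

**Recovery holds if $|w_j|<1$ for all $j\notin S$.** Suppose $AZ=AX$. Since $w$ lies in the range of $A^*$,
$$
\|X\|_1=w^*X=w^*Z\le\sum_j|w_j||Z_j|\le\|Z\|_1 .
$$
The last inequality is strict unless $Z$ is supported in $S$. In that case $Z=X$, because $A_S$ is injective.

**The probability that $|w_j|\ge1$.** Fix $j\notin S$. Then $w_j=\sum_{i\in S}c_i\sigma_i$, where the row vector $c=a_j^*A_SG_S^{-1}$ satisfies
$$
\|c\|_2^2\le\Big(\frac83\Big)^2s\mu^2\le\frac8{9L}.
$$
The monomials $\sigma^\alpha$, indexed by multi-indices $\alpha$, are orthonormal. The multinomial theorem therefore gives
$$
\mathbb E|w_j|^{2k}=\sum_{|\alpha|=k}\Big(\frac{k!}{\alpha!}\Big)^2|c^\alpha|^2\le k!\sum_{|\alpha|=k}\frac{k!}{\alpha!}|c^\alpha|^2=k!\,\|c\|_2^{2k}.
$$
Consequently
$$
\mathbb E\exp\Big(\frac{17L}{16}|w_j|^2\Big)\le\sum_{k\ge0}\Big(\frac{17}{18}\Big)^k=18 .
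$$
Markov's inequality gives $\mathbb P(|w_j|\ge1)\le18e^{-17L/16}$. A union bound over $j\notin S$ completes the proof. ∎

## 4. Application to the scattering matrix

The matrix $A=\Phi/\sqrt N$ has unit columns and defines the same basis pursuit problem as $\Phi$. We bound its coherence by the argument of [F].

**Lemma 6.** *Under (1), with probability at least $(1-\delta)^2$, we have $|a_{j'}^*a_j|\le\mu_0$ for all $j\neq j'$.*

*Proof.* With $z=r_j-r_{j'}$,
$$
|a_{j'}^*a_j|=\Big|\frac1p\sum_{k=1}^pe^{i\omega\, d(\theta_k)\cdot z}\Big|\cdot\Big|\frac1n\sum_{l=1}^ne^{i\omega\, d(\tilde\theta_l)\cdot z}\Big| .
$$
Both factors are at most $1$ and are even in $z$. Up to sign, there are $\frac12\big((2\sqrt m-1)^2-1\big)<2m$ values of $z$.

Hoeffding's inequality [H] states that an average of $p$ independent variables in $[-1,1]$ differs from its mean by at least $K/\sqrt p$ with probability at most $2e^{-K^2/2}$. Apply it to the real and imaginary parts of the first average, for each $z$. Outside an event of probability at most $8me^{-K^2/2}\le\delta$, the first factor is at most $\chi^{\rm i}+\sqrt2K/\sqrt p$ for every $z$. The same argument applies, independently, to the second factor. ∎

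**Proof of Corollary 3.** Apply Lemma 6, and then Theorem 2 with $L=5\ln(m/\tau)$. Since $m\ge10s\ge10$, the bound (4) is
$$
10s(\tau/m)^{13/12}+18m(\tau/m)^{85/16}\le2\tau.\qquad∎
$$

**Proof of Theorem 1.** It remains only to compare (4) with (3). Note that $K^2/2>\ln m$ and $L>\ln m>1$.

Positivity of the first bracket in (3), together with (1), gives
$$
e^{-D\sqrt{(N-1)/m}}>2\delta>e^{-K^2/2}.
$$
Since $D\ge N^2/4$ and $N-1\ge N/2$, it follows that $m>N^5/(8K^4)$.

By (2) we have $\mu_0<1$, so one of the two factors of $\mu_0$ is not truncated. If it is the first, its square is at least $2K^2/p$, while the square of the second is at least $1/n$. The other case is symmetric. Thus $\mu_0^2\ge2K^2/N$, and (2) gives $N\ge16K^2sL$. Combining the two estimates,
$$
m>(16s)^5(K^2/2)^3L^5>(16s)^5(\ln m)^8.\tag{6}
$$

This has two consequences. First, $10s<m^{1/5}<e^{L/5}$. Hence $s\le m/10$ and
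$$
10s\,e^{-13L/60}<e^{-L/60}.
$$
Second, $\ln m>13+8\ln\ln m$. Starting from $\ln m>1$, this gives successively $\ln m>13$, $\ln m>33$ and $\ln m>40$. Hence
$$
18m\,e^{-17L/16}=18\tau e^{-L/16}<18e^{-5/2}\tau<2\tau .
$$

The target is independent of $\Phi$. By Lemma 6 and Theorem 2, recovery therefore has probability at least
$$
(1-\delta)^2\big(1-2\tau-e^{-L/60}\big).
$$
This exceeds (3), because $(1-\delta)^2>1-2\delta$ and $60<72\sqrt e$. ∎

### Multiple scattering

The companion result for one incident wave, [F, Theorem 4], follows as well. There the target vector is $X_j=\nu_ju(r_j)$, where $\nu_j$ is the scatterer strength and $u$ is the exciting field. As in the derivation in [F], the random target model is imposed on this vector $X$.

The sensing matrix has entries $e^{-i\omega\, d(\tilde\theta_l)\cdot r_j}$. Its columns differ from those of $\Phi$ with $p=1$ by unimodular factors, so the proof above applies unchanged. For $p=1$ the first factor of $\mu_0$ equals $1$. Thus $X$ is recovered with probability greater than (3) whenever
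$$
s\le(8L)^{-1}\big(\chi^{\rm s}+\sqrt2K/\sqrt n\big)^{-2}.
$$
The remaining hypotheses of that theorem say that the Foldy–Lax system
$$
u(r_j)=u^{\rm i}(r_j)+\omega^2\sum_{k\ne j}\Gamma(r_j,r_k)\,\nu_ku(r_k),\qquad j\in S,
$$
has a unique solution, with no zero component. Here $u^{\rm i}$ is the incident field and $\Gamma$ is the free Green function. The right side is determined by $X$, so we recover $\nu_j=X_j/u(r_j)$ for every $j\in S$.

## Appendix. High-frequency decay of $\chi$

The recovery proof does not use the size of $\chi^{\rm i}$ or $\chi^{\rm s}$. For completeness, we prove the two classical estimates that [F] quotes from the theory of stationary phase. Let $f$ be either density, and let $\chi$ be the associated number. A *blind spot* is an angle $\theta$ for which $d(\theta)$ is parallel to a nonzero lattice difference.

**Proposition 7.**

(a) *For $t\ge\frac12$, we have $\chi\le C_t(1+\omega\ell)^{-1/2}\|f\|_{C^t}$.*

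(b) *Let $h\ge1$ be an integer. If $f\in C^h$ vanishes within distance $\kappa>0$ of every blind spot, then $\chi\le C_{h,\kappa}(1+\omega\ell)^{-h}\|f\|_{C^h}$.*

The dependence on $\kappa$ is not displayed in [F]. It enters there through the fixed closed interval, free of blind spots, on which the non-stationary phase estimate is applied.

*Proof.* Fix a lattice difference $z=|z|\,d(\alpha)$, and put $\lambda=\omega|z|\ge\omega\ell$. Extend $f$ periodically. The substitution $y=\cos(\theta-\alpha)$ turns the integral defining $\chi$ into
$$
J=\int_{\mathbb R}e^{i\lambda y}g(y)\,dy,\qquad
g(y)=\frac{f(\alpha+\arccos y)+f(\alpha-\arccos y)}{\sqrt{1-y^2}},
$$
where $g=0$ outside $(-1,1)$. Since $|J|\le2\pi\|f\|_\infty$, we may assume $\lambda\ge1$.

(a) It suffices to take $t=\frac12$. With $\eta=\pi/\lambda$, translation by $\eta$ changes the sign of $e^{i\lambda y}$, so
$$
2|J|\le\int|g(y+\eta)-g(y)|\,dy .
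$$
The periodic extension of $f$ may jump at $\pi$, which corresponds to $y_0=-\cos\alpha$. The points within $2\eta$ of $-1$, $1$ or $y_0$ contribute $O(\|f\|_\infty\sqrt\eta)$.

For any other $y\in(-1,1)$, put $\rho=1-|y|>2\eta$. On $[y,y+\eta]$, the function $\arccos$ varies by $O(\eta\rho^{-1/2})$, and $(1-y^2)^{-1/2}$ varies by $O(\eta\rho^{-3/2})$. Hence
$$
|g(y+\eta)-g(y)|\le C\|f\|_{C^{1/2}}\big(\eta^{1/2}\rho^{-3/4}+\eta\rho^{-3/2}\big).
$$
Integrating over $2\eta<\rho\le1$ gives $O(\|f\|_{C^{1/2}}\sqrt\eta)$, as required.

(b) The angles $\alpha$, $\alpha+\pi$ and $\pm\pi$ are blind spots. So $g$ is of class $C^h$, is supported in $|y|\le\cos\kappa$, and satisfies $\|g^{(h)}\|_1\le C_{h,\kappa}\|f\|_{C^h}$. Integrating by parts $h$ times gives $|J|\le\lambda^{-h}\|g^{(h)}\|_1$. ∎
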